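\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nt}{\lfloor nt \rfloor}
\newcommand{\ns}{\lfloor ns \rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[An elementary proof for weak symmetric integrals]
{An elementary proof of the change-of-variable formula in law for weak symmetric integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Binotto, Nourdin and Nualart on the convergence in law, in the Skorohod space, of the $\nu$-symmetric Riemann sums of a fractional Brownian motion with critical Hurst parameter $H=(4\ell+2)^{-1}$. Both tightness and the identification of the limit come from one finite-dimensional Gaussian integration by parts formula of first order. The proof uses no Wiener chaos, no Meyer inequality, no block decomposition and no prior central limit theorem. It applies to every function of class $\mathcal{C}^{4\ell+3}$, with no growth condition.
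\end{abstract}

\maketitle

\section{Introduction}

Let $B=\{B_t,t\ge0\}$ be a fractional Brownian motion (fBm) of Hurst parameter $H$. Thus $B$ is a continuous centered Gaussian process and
\begin{equation}\label{cov}
\E[B_sB_t]=\tfrac12\big(s^{2H}+t^{2H}-|t-s|^{2H}\big).
\end{equation}
Each probability measure $\nu$ on $[0,1]$ that is symmetric, that is, invariant under $\alpha\mapsto1-\alpha$, defines a quadrature rule. The corresponding Riemann sums for the integral of $g(B)$ against $B$ are
\[
S_n^\nu(g,t)=\sum_{j=0}^{\nt-1}\big(B_{\frac{j+1}n}-B_{\frac jn}\big)
\int_0^1 g\Big(B_{\frac jn}+\alpha\big(B_{\frac{j+1}n}-B_{\frac jn}\big)\Big)\,\nu(d\alpha).
\]
The accuracy of the rule is measured by $\ell(\nu)$, the supremum of the integers $\ell\ge1$ for which
\begin{equation}\label{ell}
\int_0^1\alpha^{2h}\,\nu(d\alpha)=\frac1{2h+1},\qquad h=0,\dots,\ell-1.
\end{equation}
For instance, $\ell(\nu)=1$ for the trapezoidal rule and $\ell(\nu)=2$ for Simpson's rule. Gradinaru, Nourdin, Russo and Vallois \cite{GNRV} introduced the associated $\nu$-symmetric integral and showed that it obeys the ordinary chain rule when $H>(4\ell(\nu)+2)^{-1}$. Binotto, Nourdin and Nualart \cite{BNN} proved that at the critical value the sums converge in law, and that the chain rule acquires an It\^o correction. Our purpose is to give an elementary proof of their theorem, in the following form.

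\begin{thm}\label{thm1}
Let $\nu$ be a symmetric probability measure on $[0,1]$ such that $\ell:=\ell(\nu)$ is finite, and let $H=\frac1{4\ell+2}$. There is a constant $c_\nu$, determined by $\nu$, such that for every $f\in\mathcal{C}^{4\ell+3}(\R)$,
\begin{equation}\label{main}
S_n^\nu(f',t)\ \xrightarrow[n\to\infty]{\mathcal L}\ f(B_t)-f(0)-c_\nu\int_0^tf^{(2\ell+1)}(B_s)\,dW_s
\end{equation}
in the Skorohod space $D([0,\infty))$, jointly with $B$. Here $W$ is a standard Brownian motion independent of $B$.
\end{thm}

This contains \cite[Theorem 1.1]{BNN}, where $f$ is of class $\mathcal{C}^{20\ell+5}$ and is subject to a growth condition. The constant is $c_\nu=\kappa_\ell\,\sigma_\ell$, with
\begin{align}
\kappa_h&=\frac1{(2h)!}\left[\frac1{(2h+1)4^h}-\int_0^1\Big(\alpha-\frac12\Big)^{2h}\nu(d\alpha)\right],\label{kappa}\\
\sigma_\ell^2&=\E\big[B_1^{4\ell+2}\big]+2\sum_{q=1}^\infty\E\big[B_1^{2\ell+1}(B_{q+1}-B_q)^{2\ell+1}\big].\label{sigma}
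\end{align}
Formula \eqref{sigma} agrees with \cite[Theorem 1.1]{NZ}.\footnote{It should replace formula (1.4) in the June 2016 preprint of \cite{BNN}, which reads $\sum_{q\in\Z}\rho(q)^{2\ell+1}$ with $\rho$ as in \eqref{rho} below. For example, when $\ell=1$ the limiting variance \eqref{sigma} is $\sum_q(9\rho(q)+6\rho(q)^3)=6\sum_q\rho(q)^3$.}

Before \cite{BNN}, the trapezoidal rule had been treated by Nourdin, R\'eveillac and Swanson \cite{NRS}, and Simpson's rule, at a fixed time, by Harnett and Nualart \cite{HN}. The proof in \cite{BNN} starts from a stable version of the Breuer--Major theorem \cite{BM} and inserts the weight $f^{(2\ell+1)}(B)$ by the method of small and big blocks. It requires covariance estimates comparing two partitions, and two moment computations based on the product formula for multiple stochastic integrals. Harnett, Jaramillo and Nualart \cite{HJN} extended the theorem to a class of self-similar Gaussian processes. Following their approach, Nualart and Zeineddine \cite{NZ} obtained the underlying limit theorem for weighted odd-power variations for every $H<\frac12$, with fewer derivatives than \cite{BNN} and no growth condition. Their argument retains the Breuer--Major theorem and the blocks, and bounds the moments by Meyer's inequalities for multiple Skorohod integrals. Liu and Tindel \cite{LT} pass from unweighted to weighted limit theorems, for finite-dimensional distributions, by combining blocks with discrete rough paths.

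None of these tools is needed here. As in \cite{GNRV,BNN}, Taylor's formula leads to sums
\[
Z=\sum_j\theta_j\,g(Y_j)X_j^p,\qquad p\text{ odd},
\]
where $X_j$ is a normalized increment of $B$ and $Y_j$ is the average of the values of $B$ at its endpoints. Our main observation is that one should estimate $Z$ for \emph{arbitrary} deterministic coefficients $\theta_j$. The derivative of $Z$ in the direction of $X_j$ consists of a term that can be bounded trivially, plus another sum of the same type, with $g'$ in place of $g$ and with coefficients that are smaller, in mean square, by a factor $n^{-H}$. Hence each derivative of $g$ improves the trivial bound on the $L^4$ norm of $Z$ by this factor, and a short induction gives the optimal order. This one estimate yields tightness, removes the higher terms of the Taylor expansion, and controls the error in a direct computation of the characteristic function.

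The other ingredients are known ideas, and we include the few lines that each requires. Writing $X_j^p$ as a first-order divergence amounts to solving Stein's equation, a familiar device in work on the Breuer--Major theorem (see, for instance, \cite{NNP21}). Bounding a moment in terms of itself through a Stein identity is also standard; compare \cite{Ch}. The interpolation that identifies the limit is the one of Nourdin, Nualart and Peccati \cite[Proposition 3.1]{NNP16}, written for characteristic functions. The reduction to compactly supported $f$ is as in \cite{HJN,NZ}.

Section 2 sets up the integration by parts formula and the covariance bounds. The theorem is proved in Section 3, using the moment estimate and a law of large numbers that are established in Section 4.

\section{Preliminaries}

From now on $r=2\ell+1$ and $H=\frac1{2r}$, so that $rH=\frac12$ and $H\le\frac16$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\mathcal{C}_b^m$ for the functions in $\mathcal{C}^m(\R)$ that are bounded together with their first $m$ derivatives. The time horizon $T$ is an arbitrary positive integer. Constants $C$ may depend on $T$ and on the fixed functions and exponents under consideration, but never on $n$.

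\subsection{Gaussian integration by parts}

Let $\mathcal S$ be the class of functionals $F=\phi(B_{t_1},\dots,B_{t_d})$, where $\phi:\R^d\to\mathbb C$ is of class $\mathcal{C}^1$ and $\phi$ and $\nabla\phi$ grow at most polynomially. Let $X$ be a linear combination of values of $B$ with $\E[X^2]=1$. The derivative of $F$ in the direction of the path $t\mapsto\E[XB_t]$ is
\[
D_XF=\sum_{k=1}^d\partial_k\phi(B_{t_1},\dots,B_{t_d})\,\E[XB_{t_k}],
\]
and the classical integration by parts formula for Gaussian vectors reads $\E[XF]=\E[D_XF]$.

For odd $p$, define polynomials by $P_1=1$ and $P_p(x)=x^{p-1}+(p-1)P_{p-2}(x)$. By induction, $xP_p(x)-P_p'(x)=x^p$. Replacing $F$ by $P_p(X)F$ in the formula above therefore gives
\begin{equation}\label{ibp}
\E[X^pF]=\E[P_p(X)\,D_XF],\qquad F\in\mathcal S,\quad p\text{ odd}.
\end{equation}

\subsection{Fractional Brownian motion}

Omitting the dependence on $n$, we set, for $j,k\ge0$,
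\[
X_j=n^H\big(B_{\frac{j+1}n}-B_{\frac jn}\big),\qquad
Y_j=\tfrac12\big(B_{\frac jn}+B_{\frac{j+1}n}\big),\qquad
\gamma_{jk}=\E[X_jY_k],\qquad D_j=D_{X_j}.
\]
By \eqref{cov}, the $X_j$ are standard Gaussian and $\E[X_jX_k]=\rho(j-k)$, where
\begin{equation}\label{rho}
\rho(q)=\tfrac12\big(|q+1|^{2H}+|q-1|^{2H}-2|q|^{2H}\big).
\end{equation}
Since $\rho(q)=O(|q|^{2H-2})$, we have $\sum_{q\in\Z}|\rho(q)|<\infty$. By \eqref{ibp},
\[
\E[X_j^rX_{j+q}^r]=\rho(q)\,b_q,\qquad\text{where}\quad b_q=r\,\E\big[P_r(X_j)X_{j+q}^{r-1}\big].
\]
The numbers $b_q$ are bounded and depend on neither $j$ nor $n$. So the series \eqref{sigma} converges absolutely, and
\begin{equation}\label{sigma2}
\sigma_\ell^2=\sum_{q\in\Z}\rho(q)\,b_q=\lim_{n\to\infty}\frac1n\,\E\Big[\Big(\sum_{j=0}^{n-1}X_j^r\Big)^2\Big]\ge0.
\end{equation}
The next lemma contains all the other covariance estimates that we need.

\begin{lemma}\label{lemcov}
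Uniformly in $t\ge0$ and $k\ge0$,
\[
\sum_{j\ge0}\big(\E[X_jB_t]\big)^2\le Cn^{-2H},\qquad
\sum_{j\ge0}\gamma_{jk}^2\le Cn^{-2H},\qquad
\sum_{j\ge0}\gamma_{jj}^2\le Cn^{-2H}.
\]
\end{lemma}

\begin{proof}
Put $a(x)=\frac12(|x+1|^{2H}-|x|^{2H})$. Then $|a(x)|\le C(1+|x|)^{2H-1}$, and $H<\frac14$ implies $\sup_{x\in\R}\sum_{j\in\Z}a(j-x)^2<\infty$. From \eqref{cov},
\[
\E[X_jB_t]=n^{-H}\big(a(j)-a(j-nt)\big),\qquad
\gamma_{jj}=\tfrac12\,n^H\,\E\big[B_{\frac{j+1}n}^2-B_{\frac jn}^2\big]=n^{-H}a(j).
\]
This gives the first and third bounds. The second follows from the first, because $Y_k$ is an average of two values of $B$.
\end{proof}

In what follows, $j$ and $k$ run over $\{0,\dots,nT-1\}$ unless another range is shown. For odd $p$ and a deterministic vector $\theta\in\R^{nT}$, of Euclidean norm $|\theta|$, define
\[
Z_p(g,\theta)=\sum_j\theta_j\,g(Y_j)X_j^p.
\]
Let $g\in\mathcal{C}_b^1$ and $Z=Z_p(g,\theta)$. Applying \eqref{ibp} to each term, we get, for $F\in\mathcal S$,
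\begin{equation}\label{dual}
\E[ZF]=\sum_j\theta_j\,\E\Big[P_p(X_j)\Big(\gamma_{jj}\,g'(Y_j)F+g(Y_j)D_jF\Big)\Big].
\end{equation}
Moreover, $D_jX_k=\rho(j-k)$ and $D_jY_k=\gamma_{jk}$, so that
\begin{equation}\label{DZ}
D_jZ=U_j+Z_p\big(g',\theta^{(j)}\big),\qquad
U_j:=p\sum_k\rho(j-k)\,\theta_k\,g(Y_k)X_k^{p-1},
\end{equation}
where $\theta^{(j)}\in\R^{nT}$ has components $\theta^{(j)}_k=\gamma_{jk}\theta_k$. These new coefficients are small: by Lemma \ref{lemcov},
\begin{equation}\label{gain}
\sum_j|\theta^{(j)}|^2=\sum_k\theta_k^2\sum_j\gamma_{jk}^2\le Cn^{-2H}|\theta|^2.
\end{equation}

\section{Proof of Theorem \ref{thm1}}

\noindent{\it Step 1. Localization.}
Given $K>0$, let $f_K\in\mathcal{C}^{4\ell+3}(\R)$ have compact support and coincide with $f$ on $[-K,K]$. On the event $\{\sup_{t\le T}|B_t|<K\}$, replacing $f$ by $f_K$ almost surely changes neither side of \eqref{main} on $[0,T]$. Two paths that agree on $[0,T]$ are within distance $e^{-T}$ for the Skorohod metric of \cite[Section 3.5]{EK}. Hence the replacement changes the expectation of a bounded Lipschitz function of $B$ and either side of \eqref{main} by at most a multiple of
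\[
e^{-T}+\mathbb P\Big(\sup_{t\le T}|B_t|\ge K\Big),
\]
the multiple depending only on the test function. This is made arbitrarily small by choosing first $T$ and then $K$ large. We may thus assume that $f$ has compact support.

\medskip
\noindent{\it Step 2. Taylor's formula.}
Let $\mu$ be the Lebesgue measure on $[0,1]$ minus $\nu$. By symmetry $\mu$ annihilates the odd powers of $\alpha-\frac12$, and by \eqref{ell} it annihilates $1,\alpha^2,\dots,\alpha^{2\ell-2}$. These functions include a polynomial of each degree less than $2\ell$, so $\mu$ annihilates all polynomials of degree less than $2\ell$. Expanding $f'$ at $y$ to order $4\ell+1$, we obtain, uniformly in $y,z\in\R$,
\begin{multline*}
f\big(y+\tfrac z2\big)-f\big(y-\tfrac z2\big)-z\int_0^1f'\big(y+(\alpha-\tfrac12)z\big)\,\nu(d\alpha)\\
=z\int_0^1f'\big(y+(\alpha-\tfrac12)z\big)\,\mu(d\alpha)
=\sum_{h=\ell}^{2\ell}\kappa_hf^{(2h+1)}(y)\,z^{2h+1}+O\big(|z|^{4\ell+3}\big).
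\end{multline*}
Take $y=Y_j$ and $z=n^{-H}X_j$, and sum over $j<\nt$. This gives
\begin{equation}\label{dec}
Q_n(t):=f\big(B_{\nt/n}\big)-f(0)-S_n^\nu(f',t)=\sum_{h=\ell}^{2\ell}\kappa_h\Phi_n^h(t)+R_n(t),
\end{equation}
where
\[
\Phi_n^h(t)=n^{-(2h+1)H}\sum_{j=0}^{\nt-1}f^{(2h+1)}(Y_j)X_j^{2h+1}
\]
and $R_n(t)$ is a sum over $j<\nt$ of terms bounded by $Cn^{-1-H}|X_j|^{4\ell+3}$.

\medskip
\noindent{\it Step 3. Tightness.}
Let $s<t$ be multiples of $\frac1n$ in $[0,T]$. Clearly,
\begin{equation}\label{Rn}
\|R_n(t)-R_n(s)\|_4\le Cn^{-H}(t-s).
\end{equation}
We apply Lemma \ref{lemmom} with $p=2h+1$, $g=f^{(p)}$, $m=4\ell+3-p$ and $\theta_j=\mathbf 1_{\{ns\le j<nt\}}$. Since $|\theta|^2=n(t-s)$ and $(p+m)H=1+H$, it yields
\begin{equation}\label{Phin}
\|\Phi_n^h(t)-\Phi_n^h(s)\|_4\le C\big(n^{-2(h-\ell)H}+n^{-H}\big)(t-s)^{1/2},\qquad \ell\le h\le2\ell.
\end{equation}
Consequently $\|Q_n(t)-Q_n(s)\|_4\le C(t-s)^{1/2}$.

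Let $\overline Q_n$ interpolate $Q_n$ linearly between the multiples of $\frac1n$. If $s<t$ lie in the same cell of this grid, then $\|\overline Q_n(t)-\overline Q_n(s)\|_4\le Cn^{1/2}(t-s)\le C(t-s)^{1/2}$. Cutting a general interval at its first and last grid points, we deduce that
\[
\E\big[|\overline Q_n(t)-\overline Q_n(s)|^4\big]\le C(t-s)^2,\qquad 0\le s<t\le T.
\]
By Kolmogorov's criterion \cite[Chapter XIII, Theorem 1.8]{RY}, continuous processes that start at $0$ and satisfy such a bound for every $T$ form a tight sequence in $C([0,\infty))$. Furthermore,
\begin{equation}\label{interp}
\E\Big[\sup_{t\le T}|\overline Q_n(t)-Q_n(t)|^4\Big]
\le\sum_j\E\Big[\big|Q_n\big(\tfrac{j+1}n\big)-Q_n\big(\tfrac jn\big)\big|^4\Big]\le\frac Cn.
\end{equation}

\medskip
\noindent{\it Step 4. Passage to the limit.}
By \eqref{dec}--\eqref{interp}, $\overline Q_n(t)-\kappa_\ell\Phi_n^\ell(t)\to0$ in $L^4(\Omega)$ for each $t$. Tightness and Proposition \ref{prop1} below then show that
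\[
\big(B,\overline Q_n\big)\ \xrightarrow[n\to\infty]{\mathcal L}\ \Big(B,\ c_\nu\int_0^\cdot f^{(r)}(B_s)\,dW_s\Big)
\qquad\text{in } C([0,\infty))^2.
\]
Hence $f(B)-f(0)-\overline Q_n$ converges in law, jointly with $B$, to the right-hand side of \eqref{main}. By \eqref{dec}, \eqref{interp} and the continuity of $f(B)$, the difference between this process and $S_n^\nu(f',\cdot)$ tends to zero in probability, uniformly on compact sets. Locally uniform convergence implies convergence in $D([0,\infty))$, so only the following statement remains to be proved.

\begin{prop}\label{prop1}
Let $f\in\mathcal{C}^{4\ell+3}(\R)$ have compact support, and put $g=f^{(r)}\in\mathcal{C}_b^{r+1}$. The finite-dimensional distributions of $(B,\Phi_n^\ell)$ converge to those of $\big(B,\sigma_\ell\int_0^\cdot g(B_s)\,dW_s\big)$.
\end{prop}

\begin{proof}
Fix $t_1,\dots,t_d\in[0,T]$, real numbers $\lambda_1,\dots,\lambda_d$, and a real linear combination $G$ of $B_{t_1},\dots,B_{t_d}$. Set
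\[
\psi=\lambda_1\mathbf 1_{[0,t_1]}+\dots+\lambda_d\mathbf 1_{[0,t_d]},\qquad
\theta_j=n^{-1/2}\psi\big(\tfrac{j+1}n\big).
\]
Then $|\theta|\le C$ and $\lambda_1\Phi_n^\ell(t_1)+\dots+\lambda_d\Phi_n^\ell(t_d)=Z_r(g,\theta)=:Z$. Conditionally on $B$, the same combination of the limit process is centered Gaussian with variance
\[
A=\sigma_\ell^2\int_0^T\psi(s)^2g(B_s)^2\,ds.
\]
So we have to show that $\E[e^{iG+iZ}]\to\E[e^{iG-A/2}]$.

The Riemann sums $A_n=\sigma_\ell^2\sum_k\theta_k^2\,g(Y_k)^2$ are uniformly bounded and converge to $A$ almost surely. For $u\in[0,1]$, let
\[
F_u=\exp\Big(iG+iuZ-\frac{1-u^2}2A_n\Big).
\]
Then $F_u\in\mathcal S$, $|F_u|\le1$, and it suffices to prove that $\E[F_1]-\E[F_0]\to0$. We have
\begin{equation}\label{du}
\frac d{du}\E[F_u]=i\,\E[ZF_u]+u\,\E[A_nF_u].
\end{equation}
To compute $\E[ZF_u]$, note that \eqref{DZ} gives $D_jF_u=(iuU_j+\varepsilon_j)F_u$, where
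\[
\varepsilon_j=i\,\E[X_jG]+iu\,Z_r\big(g',\theta^{(j)}\big)
-(1-u^2)\,\sigma_\ell^2\sum_k\theta_k\,\theta_k^{(j)}\,g(Y_k)g'(Y_k).
\]
The second term has $L^4$ norm at most $C|\theta^{(j)}|$, by Lemma \ref{lemmom} with $m=r$. So does the third, by the Cauchy--Schwarz inequality. Lemma \ref{lemcov} and \eqref{gain} thus imply $\sum_j\|\varepsilon_j\|_4^2\le Cn^{-2H}$. Now put
\begin{equation}\label{Gamma}
\Gamma_n=\sum_j\theta_j\,g(Y_j)P_r(X_j)U_j
=r\sum_{j,k}\rho(j-k)\,\theta_j\theta_k\,g(Y_j)g(Y_k)P_r(X_j)X_k^{r-1}.
\end{equation}
From \eqref{dual}, the Cauchy--Schwarz inequality and Lemma \ref{lemcov}, we get, uniformly in $u$,
\[
\big|\E[ZF_u]-iu\,\E[\Gamma_nF_u]\big|\le C\sum_j|\theta_j|\big(|\gamma_{jj}|+\|\varepsilon_j\|_4\big)\le Cn^{-H}.
\]
Substituting in \eqref{du} and integrating over $u$, we arrive at
\[
\big|\E[F_1]-\E[F_0]\big|\le\|A_n-\Gamma_n\|_1+Cn^{-H}.
\]
By Lemma \ref{lemlln}, $\Gamma_n\to A$ in $L^1(\Omega)$, so the right-hand side tends to zero. This proves the proposition, and with it Theorem \ref{thm1}.
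\end{proof}

\section{Appendix}

We now prove the two lemmas invoked above; they rely only on Section 2. The first says that each derivative of the weight gains a factor $n^{-H}$ over the triangle inequality. After $r$ derivatives, the bound is the same as for a sum of independent centered terms.

\begin{lemma}\label{lemmom}
Let $p\ge1$ be odd, let $m\ge0$ be an integer and let $g\in\mathcal{C}_b^m$. There is a constant $C$ such that, for all $n\ge1$ and all $\theta\in\R^{nT}$,
\[
\|Z_p(g,\theta)\|_4\le C\big(1+n^{\frac12-mH}\big)\,|\theta|.
\]
\end{lemma}

\begin{proof}
We argue by induction on $m$. By homogeneity we may take $|\theta|=1$. Write $Z=Z_p(g,\theta)$. If $m=0$, then $\|Z\|_4\le C\sum_j|\theta_j|\le Cn^{1/2}$.

Let $m\ge1$ and $L=1+n^{\frac12-mH}$. We estimate the two parts of $D_jZ$ in \eqref{DZ}. Since $\rho$ is summable and $2|\theta_j\theta_k|\le\theta_j^2+\theta_k^2$,
\[
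\sum_j|\theta_j|\,\|U_j\|_4\le C\sum_{j,k}|\rho(j-k)|\,|\theta_j\theta_k|\le C.
\]
The induction hypothesis for $g'\in\mathcal{C}_b^{m-1}$, the Cauchy--Schwarz inequality and \eqref{gain} give
\[
\sum_j|\theta_j|\,\big\|Z_p\big(g',\theta^{(j)}\big)\big\|_4
\le C\big(1+n^{\frac12-(m-1)H}\big)\Big(\sum_j|\theta^{(j)}|^2\Big)^{1/2}\le CL.
\]
Also, $\sum_j|\theta_j\gamma_{jj}|\le C$ by Lemma \ref{lemcov}. Taking $F=Z^3$ in \eqref{dual} and using H\"older's inequality, we find
\[
\|Z\|_4^4\le C\|Z\|_4^3\sum_j|\theta_j\gamma_{jj}|+C\|Z\|_4^2\sum_j|\theta_j|\,\|D_jZ\|_4
\le C\|Z\|_4^3+CL\|Z\|_4^2.
\]
As $\|Z\|_4$ is finite and $L\ge1$, it follows that $\|Z\|_4\le C\sqrt L\le CL$.
\end{proof}

The second lemma is a law of large numbers, which produces the conditional variance of the limit.

\begin{lemma}\label{lemlln}
Let $g$ be bounded and continuous, let $\psi$ be a step function on $[0,T]$, and let $\theta_j=n^{-1/2}\psi(\frac{j+1}n)$. Then the variables $\Gamma_n$ in \eqref{Gamma} converge in $L^1(\Omega)$ to $\sigma_\ell^2I$, where $I=\int_0^T\psi(s)^2g(B_s)^2\,ds$.
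\end{lemma}

\begin{proof}
Put $w_j=\psi(\frac{j+1}n)g(Y_j)$. Grouping the terms according to $q=k-j$, we have
\[
\Gamma_n=\sum_{q\in\Z}\rho(q)\,\Gamma_{n,q},\qquad
\Gamma_{n,q}=\frac rn\sum_{j\in J}w_jw_{j+q}\,P_r(X_j)X_{j+q}^{r-1},
\]
where $J$ is the set of $j$ such that both $j$ and $j+q$ belong to $\{0,\dots,nT-1\}$. The norms $\|\Gamma_{n,q}\|_1$ are bounded uniformly in $n$ and $q$, and $\rho$ is summable. In view of \eqref{sigma2}, it is enough to show that $\Gamma_{n,q}\to b_qI$ in $L^1(\Omega)$ for each fixed $q$.

By the continuity of $g(B)$, the uniformly bounded sums $\frac1n\sum_{j\in J}w_jw_{j+q}$ converge almost surely to $I$. It remains to prove that $\frac1n\sum_j\eta_j\to0$ in $L^2(\Omega)$, where
\[
\eta_j=w_jw_{j+q}\big(rP_r(X_j)X_{j+q}^{r-1}-b_q\big)\quad\text{for }j\in J,
\]
and $\eta_j=0$ otherwise. We have
\begin{equation}\label{var}
\E\Big[\Big(\frac1n\sum_j\eta_j\Big)^2\Big]=\int_0^T\!\!\int_0^T\E\big[\eta_{\ns}\eta_{\nt}\big]\,ds\,dt,
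\end{equation}
with a uniformly bounded integrand. Fix distinct $s,t\in(0,T)$, and let $j=\ns$ and $k=\nt$, which belong to $J$ for large $n$. Consider the jointly Gaussian vectors
\[
(Y_j,Y_{j+q},Y_k,Y_{k+q}),\qquad(X_j,X_{j+q}),\qquad(X_k,X_{k+q}).
\]
The first converges to $(B_s,B_s,B_t,B_t)$, and the law of each of the other two does not depend on $n$. The covariances between different vectors tend to zero, by Lemma \ref{lemcov} and because $|j-k|\to\infty$. So the three vectors converge jointly in law to independent vectors.

Up to a bounded deterministic factor, $\eta_j\eta_k$ is a fixed continuous function of these vectors, of polynomial growth. By uniform integrability, the expectation of this function converges to its expectation under the limit law. The latter is zero, by independence and the definition of $b_q$. Thus $\E[\eta_j\eta_k]\to0$, and \eqref{var} tends to zero by dominated convergence.
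\end{proof}

\end{document}
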